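\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Crimp}{\operatorname{Crimp}}
\newcommand{\Uni}{\operatorname{Uni}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Xt}{\widetilde X}

\title{The moduli space of crimpings is a scheme, but is rarely projective}
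\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A crimping of corank $d$ of a projective variety $X$ is a finite birational morphism $f\colon X\to Y$ such that $f_*\cO_X/\cO_Y$ has length $d$. Dai, Halpern-Leistner, Sun, Tang and Veliz showed that crimpings are parameterized by a proper algebraic space $\Crimp^d(X)$, and left open whether this space has an ample line bundle, even for $X=\PP^1$. We show that it has none if $\dim X>0$ and $d\ge 3$. Every line bundle is then numerically a multiple of the tautological one, and every morphism to a projective scheme is constant. For a smooth curve of genus $g$, the space is projective exactly when $d=1$, or $d=2$ and $g\ge2$.

We also show that $\Crimp^d(X)$ is a scheme with projective normalization, and that for $d\ge 2$ the unibranch locus in $\Crimp^d(\PP^1)$ is projective in positive characteristic but not in characteristic zero.
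\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the moduli space of isolated non-normal singularities with a fixed normalization is almost never projective. Let $X$ be a projective variety over an algebraically closed field $k$. A \emph{crimping} of $X$ of corank $d$ is a finite morphism $f\colon X\to Y$ that fits into an exact sequence
\[
0\to \cO_Y\to f_*\cO_X\to Q\to 0
\]
with $Q$ of length $d$. The simplest crimpings identify two points or contract a tangent vector, and on a smooth curve they produce a node or a cusp.

Ishii \cite{Ishii} constructed projective moduli schemes for the subalgebras of an Artinian local algebra. Recently Dai, Halpern-Leistner, Sun, Tang and Veliz \cite{DHSTV} allowed the singularities to move and collide. By verifying Artin's criteria, they proved that the crimpings of corank $d$ are parameterized by a proper algebraic space $\Crimp^d(X)$. They observe in their introduction that this space, unlike a Hilbert or Quot scheme, does not appear to reduce to a Grassmannian. They also observe that they have no ample line bundle on $\Crimp^d(\PP^1)$, which keeps them from using geometric invariant theory in their main application. Two questions are thus left open. Is $\Crimp^d(X)$ a scheme? Is it projective?

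In corank one the answers are yes, because $\Crimp^1(X)=\Hilb^2(X)$. In higher corank one would like to produce an ample line bundle from a morphism to a symmetric power of $X$, as one does for Hilbert schemes. The crimping that glues $a$ to $b$ and $a'$ to $e$ should be sent to the cycle $a+b+a'+e$. When $a'$ reaches $a$, however, the crimping glues $a$, $b$ and $e$ into one ordinary $3$-fold point, and it no longer records which of the three points was counted twice. We show that this ambiguity rules out not only the morphism, but also every possible substitute for it.

\subsection{The main result}
The modules $Q$ form a vector bundle of rank $d$ on $\Crimp^d(X)$. We write $\lambda$ for its determinant, and $\Num$ for the group of line bundles modulo numerical equivalence.

\begin{tm}\label{Thm:Main}
Let $X$ be a projective variety of positive dimension. Assume that $d\ge3$, or that $d=2$ and $X$ is smooth with trivial Albanese variety. Then
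\[
\Num\Crimp^d(X)=\ZZ\cdot\lambda ,
\]
and $\Crimp^d(X)$ contains two intersecting irreducible curves on which $\lambda$ has degrees of opposite signs.
\end{tm}

The theorem concerns the whole of $\Crimp^d(X)$, including any components that do not contain a crimping with $d$ distinct double points.

\begin{cor}\label{Cor:Main}
Under the hypotheses of Theorem~\ref{Thm:Main}, every morphism from $\Crimp^d(X)$ to a projective scheme is constant, and $\Crimp^d(X)$ does not embed in a smooth variety. If $X$ is any proper scheme of positive dimension and $d\ge3$, then $\Crimp^d(X)$ is not projective.
\end{cor}

In corank two the Albanese variety contributes further line bundles, and these can be ample. Theorem~\ref{Thm:Two} gives a criterion for smooth $X$. For smooth curves it completes the classification.

\begin{tm}\label{Thm:Curves}
Let $X$ be a smooth projective curve of genus $g$, and let $d\ge1$. Then $\Crimp^d(X)$ is projective if and only if $d=1$, or $d=2$ and $g\ge2$.
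\end{tm}

In particular $\Crimp^d(\PP^1)$ has no ample line bundle for any $d\ge2$.

\subsection{The structure of $\Crimp^d(X)$}
The failure of projectivity comes entirely from the way in which $\Crimp^d(X)$ is glued together from projective pieces.

\begin{tm}\label{Thm:Scheme}
If $X$ is a quasi-projective scheme, then $\Crimp^d(X)$ is a scheme in which every finite set of points has an affine open neighborhood. If $X$ is a projective variety, then the normalization of $\Crimp^d(X)$ is projective.
\end{tm}

Our main tool is a projective scheme $F_d$ that parameterizes crimpings together with a factorization into $d$ steps of corank one. It comes with morphisms
\[
X^{2d}\longleftarrow F_d\longrightarrow \Crimp^d(X).
\]
The first is a tower of projectivized coherent sheaves and the second is surjective. We show that on $F_d$ any line bundle from $\Crimp^d(X)$ agrees numerically with a multiple of $\lambda$ plus a term from $X^{2d}$. By the theorem of the cube, that term is quadratic in the $2d$ points. The ambiguity at a $3$-fold point then forces it to vanish when $d\ge3$.

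\subsection{Connections with geometric invariant theory}
Let $\Uni^d(X)\subset\Crimp^d(X)$ be the locus where $X\to Y$ is bijective. It is closed, and we give it any closed subscheme structure. For $X=\PP^1$ it parameterizes unibranch rational curves. The authors of \cite{DHSTV} construct a proper moduli space of semistable curves of this kind by using a $\Theta$-stratification in place of a polarization. For that purpose an ample line bundle on the unibranch locus would have sufficed. Whether there is one depends on the characteristic.

\begin{tm}\label{Thm:Uni}
For every projective variety $X$ there is a finite universal homeomorphism from a projective scheme to $\Uni^d(X)$. If $\operatorname{char}k>0$, then $\Uni^d(X)$ is projective. If $\operatorname{char}k=0$ and $d\ge2$, then $\Uni^d(\PP^1)$ is not projective.
\end{tm}

\subsection{Concluding remarks}
Several of our techniques have precedents. Covering a moduli space by a projective bundle, and then recording the identifications that occur at nodes and fold points, is the method of the presentation scheme of a compactified Jacobian \cite{AK,KW}. The use of a repeated point to kill a class is familiar from the Ran space \cite[3.4.1]{BD}, whose line bundles were studied by Tao \cite{Tao}. The obstruction in Theorem~\ref{Thm:Uni} is of the same kind as the one in \cite[III, Exercise~5.9]{Har}, and its disappearance in positive characteristic is the phenomenon exploited by Keel \cite{Keel}. Moduli spaces of polarized varieties that are not quasi-projective were constructed by Koll\'ar \cite{Kol}.

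We do not settle every case of corank two. We do not treat singular $X$ there, and for smooth $X$ of dimension at least two in characteristic zero, we prove that our criterion is sufficient only up to universal homeomorphism.

The paper is organized as follows. In Section~\ref{Sec:Scheme} we show that $\Crimp^d(X)$ is a scheme. We construct $F_d$ in Section~\ref{Sec:Flags} and study its curves in Section~\ref{Sec:Curves}. Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Main}, Theorem~\ref{Thm:Curves} in Section~\ref{Sec:Two}, and Theorem~\ref{Thm:Uni} in Section~\ref{Sec:Uni}. Appendix~\ref{App:Cycles} contains a lemma on one-cycles, and Appendix~\ref{App:Square} constructs the line bundle needed for curves in corank two.

\section*{Conventions}

$k$ is an algebraically closed field of any characteristic. Schemes are separated and of finite type over $k$, and a \textbf{variety} is an integral scheme.

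$\Omega$ denotes an algebraically closed extension field of $k$.

A \textbf{test curve} in a scheme $Z$ is a morphism $B\to Z$ from a smooth connected projective curve. We write $\deg_BL$ for the degree of the pullback of $L$ to $B$. We often omit pullbacks from the notation.

For proper $Z$, the symbol $\equiv$ denotes numerical equivalence, and $A_1(Z)$ is the group of one-cycles modulo algebraic equivalence. A test curve has a class $[B]\in A_1(Z)$.

$\PP(\cE)$ and $\Gr(\cE,r)$ parameterize locally free quotients of $\cE$ of rank $1$ and $r$.

\section{The space of crimpings is a scheme}\label{Sec:Scheme}

Here we recall what we need from \cite{DHSTV} and prove the first half of Theorem~\ref{Thm:Scheme}. A \textbf{family of crimpings} of corank $d$ over $T$ is a finite morphism $f\colon Y'\to Y$ of finitely presented $T$-spaces such that $\cO_Y\to f_*\cO_{Y'}$ is injective, with cokernel $Q$ finite and locally free of rank $d$ over $T$. The annihilator of $Q$ defines a closed subspace of $Y'$ that is finite over $T$, called the \textbf{conductor}. The functor $\Crimp^d(X)$ sends $T$ to the set of families with $Y'=X_T$. We use the following facts.

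\begin{enumerate}
\item[(C1)] $\Crimp^d(X)$ is a separated algebraic space of finite type, and it is proper if $X$ is proper \cite[Theorem~2.3]{DHSTV}.
\item[(C2)] For $U\subset X$ open, $\Crimp^d(U)$ is the open subspace of $\Crimp^d(X)$ where the conductor lies in $U$ \cite[Lemma~2.6]{DHSTV}. If $U$ and $T$ are affine, then the target of a family of crimpings of $U_T$ is affine \cite[Remark~2.5]{DHSTV}.
\item[(C3)] If $Y'$ is flat over $T$, $Z\subset Y'$ is closed, and $Z\to W$ is a family of crimpings, then $Y'\to Y'\cup_ZW$ is a family of crimpings with the same cokernel and with flat target \cite[Proposition~2.10]{DHSTV}. These pushouts are the pinchings of Ferrand \cite{Fer}.
\end{enumerate}

\begin{pr}\label{Prop:Affine}
If $U$ is affine, then $\Crimp^d(U)$ is a quasi-projective scheme on which $\lambda$ is ample.
\end{pr}

\begin{proof}
Put $M=\Crimp^d(U)$. By (C2), a $T$-point of $M$ is determined by the kernel of the surjection $\cO(U)\otimes_k\cO_T\to Q$. Since $M$ is quasi-compact, every sufficiently large finite-dimensional subspace $V\subset\cO(U)$ generates $Q$ and so defines a morphism $M\to\Gr(V,d)$. The closed subspaces $M\times_{\Gr(V,d)}M$ of $M\times M$ decrease as $V$ grows, and their intersection is the diagonal. Since $M\times M$ is noetherian, $M\to\Gr(V,d)$ is a monomorphism for large $V$. It is then quasi-affine by Zariski's Main Theorem, and it pulls the Pl\"ucker bundle back to $\lambda$.
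\end{proof}

\begin{cor}\label{Cor:Scheme}
Let $X$ be quasi-projective.
\begin{enumerate}
\item $\Crimp^d(X)$ is a scheme in which every finite set of points has an affine open neighborhood.
\item If $\Sigma\subset X(k)$ is finite, then $\lambda$ is ample on any subscheme of $\Crimp^d(X)$ along which the conductor is supported in $\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
A finite subset of $X(k)$ lies in an affine open set $U$. This gives (2). It also shows that finitely many closed points of $\Crimp^d(X)$ lie in one quasi-projective open subspace $\Crimp^d(U)$. Every point specializes to a closed point, so (1) follows.
\end{proof}

For quasi-projective $X$, the target $Y$ of a family of crimpings is also a scheme. Locally on $T$ it is the union of the target of a crimping of some $U_T$ and an open subscheme of $X_T$.

\begin{rmk}\label{Rmk:One}
If $d=1$, then $\cO_Y$ acts on the line bundle $Q$ through a section of $Y\to T$. The conductor $Z$ is therefore flat of degree two over $T$, and $Y=X_T\cup_ZT$. With (C3) this gives $\Crimp^1(X)=\Hilb^2(X)$, which is projective when $X$ is.
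\end{rmk}

\section{Construction of the scheme of flags}\label{Sec:Flags}

Here we construct $F_d$ and finish the proof of Theorem~\ref{Thm:Scheme}. From now on $X$ is a projective variety of positive dimension, unless we say otherwise.

\begin{df}
We define schemes $F_i$ and families of crimpings $X\times F_i\to Y_i$ of corank $i$ by induction, starting from $F_0=\Spec k$ and $Y_0=X$. Over $X\times X\times F_{i-1}$, the two projections to $X$ define sections $a_i$ and $b_i$ of the pullback of $Y_{i-1}$. Let $\cI_{a_i}$ be the ideal of the first section. It is flat over the base, and its formation commutes with base change. Put
\[
\cE_i=b_i^*\cI_{a_i},\qquad F_i=\PP(\cE_i),\qquad \cL_i=\cO_{F_i}(1).
\]
Over $F_i$, the kernel of $\cI_{a_i}\to b_{i*}\cL_i$ is the ideal of a closed subscheme $Z_i$ of the pullback of $Y_{i-1}$, and there is an exact sequence
\begin{equation}\label{Eqn:Z}
0\to b_{i*}\cL_i\to\cO_{Z_i}\to a_{i*}\cO_{F_i}\to0 .
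\end{equation}
Thus $Z_i\to F_i$ is a family of crimpings with cokernel $\cL_i$. We let $Y_i$ be the pushout that contracts $Z_i$ to $F_i$, as in (C3). We call $F_d$ the \textbf{scheme of flags}.
\end{df}

We obtain morphisms
\[
p=(a_1,b_1,\dots,a_d,b_d)\colon F_d\to X^{2d},\qquad q\colon F_d\to\Crimp^d(X),
\]
and $q^*\lambda=\cL_1\otimes\dots\otimes\cL_d$. Consider the fiber of $F_i\to X\times X\times F_{i-1}$ over a closed point $(a,b,t)$. It is a point if $a$ and $b$ have distinct images in $Y_{i-1,t}$, and it is $\PP(\fm_y/\fm_y^2)$ if they have the same image $y$. The fibers are nonempty and connected, so $F_d$ is a connected projective scheme and $p$ is surjective.

A point of $X^{2d}$ defines a graph with vertices in $X$ and with $d$ edges $\{a_i,b_i\}$. Loops and multiple edges are allowed. By induction on $i$, two distinct points of $X$ have the same image in $Y_i$ exactly when the first $i$ edges connect them, and the support of the conductor of $X\to Y_i$ is $\{a_1,b_1,\dots,a_i,b_i\}$.

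\begin{lm}\label{Lem:Factor}
Let $t\in F_j(\Omega)$, and let $X_\Omega\to Y$ be a crimping of corank $d$ that factors through $Y_{j,t}$. Then $t$ lifts to a point of $F_d(\Omega)$ that $q$ maps to $Y$. In particular $q$ is surjective, and $\Crimp^d(X)$ is connected.
\end{lm}

\begin{proof}
If $j=d$, then $Y_{j,t}\to Y$ is an isomorphism. Otherwise this finite morphism is not a closed immersion, so it maps some subscheme $Z$ of length two to a reduced point. The ideal of $Z$ is the kernel of a surjection $\cI_a\to\Omega(b)$ for some points $a$ and $b$ of $Y_{j,t}$. Lifting these points to $X_\Omega$, we get a point $t'\in F_{j+1}(\Omega)$ over $t$ such that $X_\Omega\to Y$ factors through $Y_{j+1,t'}$. Now repeat.
\end{proof}

\begin{df}
The \textbf{forest locus} $G\subset X^{2d}$ is the open set where the graph has no loops, multiple edges or cycles.
\end{df}

A point of $F_d$ lies over $G$ exactly when $a_i$ and $b_i$ have distinct images in $Y_{i-1}$ for every $i$. Hence $p$ is an isomorphism over $G$, and we get a morphism $\varphi\colon G\to\Crimp^d(X)$. The corresponding subalgebra consists of the functions that are constant on the vertices of each tree. So $\varphi$ depends only on the vertex sets of the trees, and not on their edges.

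\begin{lm}\label{Lem:Negative}
If a test curve $B\to F_d$ meets $p^{-1}(G)$, then $\deg_B\lambda\le0$. The inequality is strict if $B$ does not map into $p^{-1}(G)$.
\end{lm}

\begin{proof}
The rule $h\mapsto h(b_i)-h(a_i)$ defines a homomorphism $\cL_i=\cO_{Z_i}/\cO_{F_i}\to\cO_{F_i}$. It vanishes exactly where $a_i$ and $b_i$ have the same image in $Y_{i-1}$. The product of these homomorphisms is a section of $q^*\lambda^{-1}$ whose nonvanishing locus is $p^{-1}(G)$.
\end{proof}

\begin{pr}\label{Prop:Cover}
Let $I_d\subset X^{2d}\times\Crimp^d(X)$ be the reduced image of $F_d$. Then $I_d$ is projective, and $I_d\to\Crimp^d(X)$ is finite and surjective. The normalization of $\Crimp^d(X)$ is projective.
\end{pr}

\begin{proof}
The morphism is proper and surjective. It is quasi-finite because the $a_i$ and $b_i$ lie in the conductor. By Corollary~\ref{Cor:Scheme}(2), $\lambda$ is ample on the fibers of the proper morphism $I_d\to X^{2d}$. Hence it is relatively ample, and $I_d$ is projective. Each component of the normalization of $\Crimp^d(X)$ is the target of a finite surjection from the normalization of a component of $I_d$. The norm of an ample line bundle along this surjection is ample \cite[6.5 and 6.6]{EGA}.
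\end{proof}

Together with Corollary~\ref{Cor:Scheme}, this proves Theorem~\ref{Thm:Scheme}.

\section{Curves on the scheme of flags}\label{Sec:Curves}

Here we show that, after subtracting a multiple of $\lambda$, the degree of a line bundle on a family of crimpings depends only on how the points $a_i$ and $b_i$ move. Fix $d\ge2$ and a line bundle $L$ on $\Crimp^d(X)$.

\begin{df}
A \textbf{pencil} is a line in a closed fiber of $F_d\to X\times X\times F_{d-1}$.
\end{df}

Pencils exist because $d\ge2$, and $\lambda$ has degree one on each of them.

\begin{lm}\label{Lem:Pencil}
$L$ has the same degree on all pencils.
\end{lm}

\begin{proof}
If there is a pencil over $(a,b,t)$, then $a$ and $b$ have the same image $y$ in $Y_{d-1,t}$, and the same curve in $\Crimp^d(X)$ comes from a pencil over $(a,a,t)$. Let $D\subset X\times F_{d-1}$ be the closed set of pairs $(a,t)$ with $\dim\fm_y/\fm_y^2\ge2$. The pencils over the points $(a,a,t)$ are the fibers of a $\PP^1$-bundle over $\Gr(\cE_d|_D,2)$. This Grassmannian is proper over $D$ with nonempty connected fibers. So it is enough to show that $D$ is connected.

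If $\dim X\ge2$, then $D=X\times F_{d-1}$. If $X$ is a curve, then $(a,t)\in D$ exactly when $y$ is singular. Thus $D$ is the union of the graphs of the maps $a_i,b_i\colon F_{d-1}\to X$ for $i<d$ and of the constant maps to the singular points of $X$. Each graph is connected. Each meets the graph of $a_1$, because $F_{d-1}\to X^{2d-2}$ is surjective.
\end{proof}

Let $c$ be this common degree, and define
\[
\delta\colon A_1(F_d)\to\ZZ,\qquad \delta([B])=\deg_BL-c\deg_B\lambda .
\]
Since $\delta$ vanishes on pencils, Lemma~\ref{Lem:Cycles} of Appendix~\ref{App:Cycles} shows that $\delta$ factors through $A_1(X\times X\times F_{d-1})$.

\begin{lm}\label{Lem:Vertical}
$\delta$ vanishes on every test curve in a fiber of $p$.
\end{lm}

\begin{proof}
Say that a test curve $B\to\Crimp^d(X)$ has \emph{type} $j$ if, for $\Omega=\overline{k(B)}$, its geometric generic crimping $X_\Omega\to Y$ satisfies two conditions:
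\begin{itemize}
\item its conductor is supported in a finite set $\Sigma\subset X(k)$;
\item it factors through $X'_\Omega$, for some crimping $X\to X'$ of corank $j$ defined over $k$.
\end{itemize}
A test curve in a fiber of $p$ gives a test curve of type $0$. We prove by descending induction on $j$ that $L\otimes\lambda^{-c}$ has degree zero on test curves of type $j$. Those of type $d$ are constant.

Suppose $j<d$. By Lemma~\ref{Lem:Factor} we can lift $X'$ to a $k$-point of $F_j$, and then lift $Y$ to an $\Omega$-point of $F_d$ above it. After replacing $B$ by a finite cover, this point defines a lift $B\to F_d$. The maps $a_i$ and $b_i$ take values in $\Sigma$, so they are constant. Write the image of the lift in $X\times X\times F_{d-1}$ as $(a_d,b_d,t)$, where $t\colon B\to F_{d-1}$.

Choose distinct points $a',b'\in X(k)\setminus\Sigma$. The test curve $(a',b',t)$ is algebraically equivalent to $(a_d,b_d,t)$, so $\delta$ takes the same value on its lift to $F_d$. The generic crimping of the new lift is obtained from that of $t$ by gluing $a'$ to $b'$. It therefore factors through the crimping of corank $j+1$ obtained from $X'$ by gluing $a'$ to $b'$. So the new curve has type $j+1$, and the common value is zero.
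\end{proof}

\begin{pr}\label{Prop:Descent}
There is a homomorphism $\epsilon\colon A_1(X^{2d})\to\ZZ$ such that every test curve $B\to F_d$ satisfies
\[
\deg_BL=c\deg_B\lambda+\epsilon(p_*[B]).
\]
\end{pr}

\begin{proof}
Factor $p$ as
\[
F_d\to X^2\times F_{d-1}\to X^4\times F_{d-2}\to\dots\to X^{2d}.
\]
Each arrow is the projectivization of a coherent sheaf with full support. A line in a fiber of any arrow lifts to a test curve in a fiber of $p$. By Lemma~\ref{Lem:Vertical}, we may therefore apply Lemma~\ref{Lem:Cycles} to the arrows one after another.
\end{proof}

\section{Every line bundle is numerically a multiple of $\lambda$}\label{Sec:Main}

In this section we compute $\epsilon$ and prove the main theorem. We keep $L$, $c$ and $\epsilon$ from Section~\ref{Sec:Curves}. Choose a surjection $\Xt\to X$ from a smooth projective variety \cite[Theorem~4.1]{dJ}, taking $\Xt=X$ if $X$ is smooth. For a class $\mu$ on $\Xt^r$ and coordinates $x_1,\dots,x_r$ on another power of $\Xt$, we write $\mu(x_1,\dots,x_r)$ for the pullback of $\mu$.

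\begin{lm}\label{Lem:M}
There is a class $M\in\Num\Xt^{2d}$ whose degree on every test curve is the value of $\epsilon$ on its image in $X^{2d}$. It has the following properties.
\begin{enumerate}
\item $M$ is invariant under exchanging $a_i$ with $b_i$, and under permuting the $d$ pairs.
\item On $\Xt^{2d-1}$ we have $M(a,b,a,e,a_3,\dots,b_d)=M(a,b,b,e,a_3,\dots,b_d)$.
\end{enumerate}
\end{lm}

\begin{proof}
The inverse of $p$ over $G$ gives a rational map $\Xt^{2d}\dashrightarrow F_d$. It is defined outside a closed set of codimension at least two. The pullback of $L\otimes\lambda^{-c}$ extends to a line bundle $M$ on the smooth variety $\Xt^{2d}$. By Proposition~\ref{Prop:Descent}, $M$ has the required degree on curves that avoid this closed set. Such curves generate $A_1(\Xt^{2d})$ by the moving lemma \cite[11.4]{Ful}.

Each of (1) and (2) asserts that $u^*M=v^*M$ for two morphisms $u,v\colon\Xt^n\to\Xt^{2d}$. On the dense open set where the $n$ coordinates have distinct images in $X$, both $u$ and $v$ give forests, and the trees have the same vertex sets. In (2), for instance, both give a tree with vertices $a$, $b$ and $e$. Hence $u$ and $v$ induce the same map to $\Crimp^d(X)$ on this open set. By Proposition~\ref{Prop:Descent}, $u^*M$ and $v^*M$ have the same degree on every curve that meets the open set. These curves generate $A_1(\Xt^n)$, again by the moving lemma.
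\end{proof}

Call a class in $\Num(\Xt\times\Xt)$ a \emph{correspondence} if it is trivial on the fibers of both projections. By the theorem of the cube \cite[\S10]{Mum}, every class on $\Xt^n$ can be written uniquely as
\begin{equation}\label{Eqn:Cube}
\sum_i m_i(x_i)+\sum_{i<j}\gamma_{ij}(x_i,x_j),
\end{equation}
where $m_i\in\Num\Xt$ and the $\gamma_{ij}$ are correspondences. By a \emph{cross pair} we mean a pair of coordinates $(x,y)$ on $\Xt^{2d}$ with $x\in\{a_i,b_i\}$, $y\in\{a_j,b_j\}$ and $i<j$.

\begin{pr}\label{Prop:Solve}
There is a symmetric correspondence $\gamma$ such that
\[
M=\sum_{\text{cross pairs}}\gamma(x,y)-\sum_x\gamma(x,x),
\]
where the last sum is over all $2d$ coordinates. If $d\ge3$, then $\gamma=0$.
\end{pr}

\begin{proof}
By Lemma~\ref{Lem:M}(1) and the uniqueness in \eqref{Eqn:Cube}, there are a class $m$ and symmetric correspondences $\beta$ and $\gamma$ with
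\[
M=\sum_x m(x)+\sum_i\beta(a_i,b_i)+\sum_{\text{cross pairs}}\gamma(x,y).
\]
Subtracting the two sides of Lemma~\ref{Lem:M}(2) gives
\begin{align*}
0={}&\bigl(m(a)+\gamma(a,a)\bigr)-\bigl(m(b)+\gamma(b,b)\bigr)\\
&+\beta(a,e)-\beta(b,e)+\sum_w\bigl(\gamma(a,w)-\gamma(b,w)\bigr),
\end{align*}
where $w$ runs over $a_3,b_3,\dots,a_d,b_d$. This expression has the form \eqref{Eqn:Cube}, so each of its components vanishes. Thus $m(a)=-\gamma(a,a)$ and $\beta=0$. If $d\ge3$, the last sum is not empty, and $\gamma=0$.
\end{proof}

Suppose that $X$ is smooth, with Albanese morphism $\alpha\colon X\to A$. Let
\[
\kappa\colon I_2\to X^4\to A^4
\]
be the morphism whose components are $\alpha(x)-\alpha(y)$ for the four cross pairs. For $\eta\in(\Num A)_\QQ$, let $\theta_\eta$ be the pullback under $\kappa$ of the sum of the four copies of $\eta$.

\begin{cor}\label{Cor:Two}
If $X$ is smooth and $d=2$, then $L\equiv c\lambda+\theta_\eta$ on $I_2$ for some $\eta$.
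\end{cor}

\begin{proof}
The correspondences on $X\times X$ and on $A\times A$ are both identified with the homomorphisms from $A$ to its dual. So $\gamma$ is the pullback of a symmetric correspondence $\gamma_A$ on $A\times A$, and $\gamma_A$ is biadditive. Put $\eta(u)=-\frac12\gamma_A(u,u)$. Then $\eta(u-v)=\eta(u)+\eta(v)+\gamma_A(u,v)$. Every coordinate belongs to two cross pairs, so summing this identity over the cross pairs gives the formula for $M$ in Proposition~\ref{Prop:Solve}. The result now follows from Proposition~\ref{Prop:Descent}, since $F_2\to I_2$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
If $d\ge3$, then $M=0$ by Proposition~\ref{Prop:Solve}. Every curve in $X^{2d}$ is the image of a curve in $\Xt^{2d}$, so $\epsilon=0$. Every curve in $\Crimp^d(X)$ is the image of a curve in $F_d$, so $L\equiv c\lambda$. If $d=2$ and $A=0$, the same conclusion follows from Corollary~\ref{Cor:Two}.

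It remains to find the two curves. Fix distinct points $a_1,b_1,\dots,a_{d-1},b_{d-1}$, put $b_d=a_1$, and let $a_d$ move along an irreducible curve in $X$ through $a_1$. The resulting curve in $X^{2d}$ meets $G$, so its normalization lifts to a test curve $B\to F_d$. It leaves $G$ when $a_d=a_1$, so $\deg_B\lambda<0$ by Lemma~\ref{Lem:Negative}. At that moment $a_d$ and $b_d$ map to the same singular point of $Y_{d-1}$, so $B$ meets a pencil. The degree of $\lambda$ on a pencil is one. The images of $B$ and of the pencil are the required curves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
By the theorem, a nef line bundle on $\Crimp^d(X)$ is numerically trivial. So a morphism to a projective scheme contracts every curve, and it is constant because $\Crimp^d(X)$ is proper and connected.

Let $z$ be a common point of the two curves in the theorem, and suppose that $\Crimp^d(X)$ embeds in a smooth variety. The complement of an affine neighborhood of $z$ in that variety supports an effective Cartier divisor. This divisor has positive degree on both curves, which is impossible for a multiple of $\lambda$.

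Finally, let $X$ be a proper scheme of positive dimension, and let $C\subset X$ be an integral closed curve. By (C3) there is a morphism $\Crimp^d(C)\to\Crimp^d(X)$. It replaces a subalgebra by its inverse image, so it is injective on points and hence finite. Thus $\Crimp^d(X)$ is not projective for $d\ge3$.
\end{proof}

\section{Crimpings of corank two}\label{Sec:Two}

Here we show that the classes $\theta_\eta$ can make $\Crimp^2(X)$ projective, and we prove Theorem~\ref{Thm:Curves}. Throughout the section $X$ is smooth.

We use two standard facts. A line bundle on a proper scheme is ample if its pullback under a finite surjection is ample. In characteristic $p>0$, if $\Gamma\to Z$ is a finite universal homeomorphism, then some power of every line bundle on $\Gamma$ descends to $Z$ \cite[Lemma~1.4]{Keel}. In that case a proper $Z$ is projective as soon as $\Gamma$ is.

\begin{tm}\label{Thm:Two}
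Consider the condition
\begin{equation}\label{Eqn:Star}
\text{$\lambda$ is ample on every fiber of $\kappa\colon I_2\to A^4$.}\tag{$*$}
\end{equation}
If $\Crimp^2(X)$ is projective, then \eqref{Eqn:Star} holds. Conversely, if \eqref{Eqn:Star} holds, there is a finite universal homeomorphism from a projective scheme to $\Crimp^2(X)$. If moreover $\operatorname{char}k>0$ or $X$ is a curve, then $\Crimp^2(X)$ is projective.
\end{tm}

\begin{proof}
Let $L$ be ample on $\Crimp^2(X)$. Its degree $c$ on a pencil is positive, and $L$ is ample on $I_2$. On a fiber of $\kappa$ we have $L\equiv c\lambda$ by Corollary~\ref{Cor:Two}. This gives \eqref{Eqn:Star}.

Now assume \eqref{Eqn:Star}. Then $\lambda\otimes\kappa^*H^{n}$ is ample on $I_2$ for every ample $H$ on $A^4$ and all large $n$. Let $P=\Sym^4(A/\pm1)$, and let $\Gamma$ be the reduced image of $I_2$ in $\Crimp^2(X)\times P$. The morphisms $A^4\to P$ and $I_2\to\Gamma$ are finite and surjective. Taking $H$ to be pulled back from $P$, we see that $\Gamma$ is projective.

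The morphism $\Gamma\to\Crimp^2(X)$ is finite and surjective. To see that it is a universal homeomorphism, we check that the point of $P(\Omega)$ attached to a flag depends only on the crimping. Write $[xy]$ for the class of $\alpha(x)-\alpha(y)$ in $A/\pm1$. The crimping determines the vertex sets of the connected components of the graph. If there are two components, each has one edge, so the graph is determined. If there is one component, then the cycle is
\[
[0]+[ab]+[ae]+[be],\qquad 2[0]+2[ab],\qquad\text{or}\qquad 4[0],
\]
according as the vertex set is $\{a,b,e\}$, $\{a,b\}$ or $\{a\}$. In the middle case the graph is a double edge or an edge with a loop, and both give the stated cycle. This proves the claim, and it proves projectivity in positive characteristic.

Finally, let $X$ be a curve of genus $g$. The pullback of the theta class $\Theta$ under the difference map $X\times X\to A$ is numerically $\Delta+\frac12(K(x)+K(y))$, where $\Delta$ is the diagonal and $K$ is the canonical class. Hence
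\[
\theta_\Theta\equiv\sum_xK(x)+\sum_{\text{cross pairs}}\Delta(x,y).
\]
Proposition~\ref{Prop:N} of Appendix~\ref{App:Square} gives a line bundle $N$ on $\Crimp^2(X)$ whose pullback to $I_2$ has this numerical class. For large $n$, the bundle $\lambda\otimes N^n$ is ample on $I_2$, and therefore on $\Crimp^2(X)$.
\end{proof}

\begin{pr}\label{Prop:Star}
Condition \eqref{Eqn:Star} fails if $\alpha$ is not finite, or if $X$ is an abelian variety. It holds if $\Omega^1_X$ is ample and the difference map $X\times X\to A$ is quasi-finite away from the diagonal.
\end{pr}

\begin{proof}
If $\alpha$ contracts a curve, let $a_1$ move along that curve and fix the other three points at distinct positions. If $X$ is an abelian variety, translate four distinct points along a curve. In both cases we get a nonconstant curve in a fiber of $\kappa$ that meets the forest locus. By Lemma~\ref{Lem:Negative}, $\lambda$ has degree at most zero on it.

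Under the last hypothesis, every fiber of $X^4\to A^4$ is contained in the union of a finite set and the small diagonal. Since $\lambda$ is ample on the fibers of $I_2\to X^4$, it is enough to treat the reduced part $I'$ of $I_2$ over the small diagonal. If all four points equal $x$, then the first subalgebra of a flag is $k+J$ for an ideal $J\supset\fm_x^2$, and the second contains $k+J^2\supset k+\fm_x^4$. So on $I'$ the bundle $Q$ is a quotient of the bundle $\cV$ on $X$ with fibers $\fm_x/\fm_x^4$. The resulting morphism
\[
I'\to\Gr(\cV,2)\subset\PP(\textstyle\bigwedge^2\cV)
\]
is injective on points, hence finite, and it pulls $\cO(1)$ back to $\lambda$. The bundle $\cV$ is filtered by $\Sym^i\Omega^1_X$ for $i=1,2,3$. Ampleness is preserved by quotients, extensions and tensor products \cite{Ample,Barton}, so $\bigwedge^2\cV$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Curves}]
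The case $d=1$ is Remark~\ref{Rmk:One}, and the case $d\ge3$ is Corollary~\ref{Cor:Main}. Let $d=2$. By Proposition~\ref{Prop:Star}, condition \eqref{Eqn:Star} fails for $g\le1$. Suppose $g\ge2$, so that $\Omega^1_X$ is ample. If $x\ne y$ and $x-y$ is linearly equivalent to $x'-y'$, then either $(x',y')=(x,y)$, or $X$ has a hyperelliptic involution $\iota$ and $(x',y')=(\iota y,\iota x)$. So \eqref{Eqn:Star} holds. In both cases Theorem~\ref{Thm:Two} gives the result.
\end{proof}

\section{The unibranch locus}\label{Sec:Uni}

In this section we prove Theorem~\ref{Thm:Uni}. The locus $\Uni^d(X)$ is the image under $q$ of the closed set $F'\subset F_d$ where $a_i=b_i$ for all $i$. No $3$-fold points occur on it, so the obstruction of Section~\ref{Sec:Main} disappears.

\begin{pr}\label{Prop:UniCover}
There is a finite universal homeomorphism from a projective scheme to $\Uni^d(X)$. If $\operatorname{char}k>0$, then $\Uni^d(X)$ is projective.
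\end{pr}

\begin{proof}
Let $\Gamma$ be the reduced image of $F'$ in $\Uni^d(X)\times\Sym^dX$ under $(q,\sum a_i)$. At a geometric point of $F'$, the multiplicity of $x$ in $\sum a_i$ is the length of $Q$ at the image of $x$. Thus the proper morphism $\Gamma\to\Uni^d(X)$ is bijective on geometric points, and so it is a finite universal homeomorphism. By Corollary~\ref{Cor:Scheme}(2), $\lambda$ is ample on the fibers of $\Gamma\to\Sym^dX$, so $\Gamma$ is projective. The last assertion follows from the facts recalled in Section~\ref{Sec:Two}.
\end{proof}

In characteristic zero an infinitesimal obstruction remains.

\begin{pr}\label{Prop:UniZero}
If $\operatorname{char}k=0$ and $d\ge2$, then $\Uni^d(\PP^1)$ has no ample line bundle.
\end{pr}

\begin{proof}
Let $\cV$ be the rank two bundle on $\PP^1$ with fiber $\fm_b^d/\fm_b^{d+2}$ at $b$, and let $\pi\colon S=\PP(\cV)\to\PP^1$. Since $2d\ge d+2$, the constants and the kernel of $\pi^*\cV\to\cO_S(1)$ span a rank two subalgebra of the bundle of algebras with fibers $\cO/\fm_b^{d+2}$. By (C3) this defines a morphism $u\colon S\to\Uni^d(\PP^1)$.

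Let $\sigma\subset S$ be the section given by the quotients $\fm_b^d/\fm_b^{d+1}$. Along $\sigma$ the bundle $Q$ has fibers $\fm_b/\fm_b^{d+1}$. Hence $\lambda$ has degree $-2(1+\dots+d)<0$ on $\sigma$, and it has degree one on the fibers of $\pi$.

We compute the differential of $u$ along $\sigma$. Choose an affine coordinate $t$ on $\PP^1$. Near $\sigma$ the surface has coordinates $(b,s)$ in which $\sigma$ is given by $s=0$, and $u(b,s)$ is the subalgebra
\[
\{h\in k[t]: h'(b)=\dots=h^{(d-1)}(b)=0,\quad h^{(d)}(b)+s\,h^{(d+1)}(b)=0\}.
\]
Substitute $b=b_0+\varepsilon b_1$ and $s=\varepsilon s_1$, where $\varepsilon^2=0$. The $d$ functionals then have the same span over $k[\varepsilon]$ as
\[
h'(b_0),\ \dots,\ h^{(d-1)}(b_0),\quad h^{(d)}(b_0)+\varepsilon(b_1+s_1)h^{(d+1)}(b_0).
\]
So the kernel of the differential is the line $b_1+s_1=0$, which maps isomorphically to the tangent line of $\PP^1$. It follows that $\mathcal N=\Omega^1_{S/\Uni^d(\PP^1)}|_\sigma$ is a line bundle, and that $\pi^*\Omega^1_{\PP^1}|_\sigma\to\mathcal N$ is an isomorphism.

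Now consider the homomorphism
\[
\rho\colon\operatorname{Pic}S\xrightarrow{\ d\log\ }H^1(S,\Omega^1_S)\to H^1(\sigma,\mathcal N)\cong H^1(\PP^1,\Omega^1_{\PP^1})\cong k .
\]
It vanishes on pullbacks under $u$, because $d\log$ is functorial. It does not vanish on $\pi^*\cO(1)$. Given a line bundle $L$ on $\Uni^d(\PP^1)$, write $u^*L=u^*\lambda^c\otimes\pi^*\cO(n)$. Applying $\rho$ shows that $n=0$ in $k$, and hence $n=0$. But $u^*\lambda^c$ cannot have positive degree both on $\sigma$ and on a fiber of $\pi$. Since $u$ contracts neither curve, $L$ is not ample.
\end{proof}

Propositions~\ref{Prop:UniCover} and~\ref{Prop:UniZero} prove Theorem~\ref{Thm:Uni}.

\appendix

\section{One-cycles on a projectivized coherent sheaf}\label{App:Cycles}

This appendix proves the lemma used in Section~\ref{Sec:Curves}. It replaces the projective bundle formula when the dimension of the fibers jumps.

\begin{lm}\label{Lem:Cycles}
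Let $\cE$ be a coherent sheaf with full support on a projective scheme $Z$, and let $\pi\colon\PP(\cE)\to Z$ be the projection. Every test curve in $Z$ lifts to $\PP(\cE)$. A homomorphism $\delta\colon A_1(\PP(\cE))\to\ZZ$ that vanishes on the lines in the closed fibers of $\pi$ factors through $\pi_*$.
\end{lm}

\begin{proof}
A morphism from a variety to $Z$ lifts at the generic point, because the fibers of $\pi$ are projective spaces. For a test curve $u\colon B\to Z$, the lift extends to all of $B$.

Any two lifts of $u$ are sections of the projective bundle $\PP(u^*\cE/\text{torsion})$ over $B$. By the projective bundle formula \cite[Theorem~3.3]{Ful}, their difference is rationally equivalent to a combination of lines in fibers. So $\delta$ takes the same value on them. For an integral curve $C\subset Z$, let $\delta'(C)$ be the value of $\delta$ on a lift of the normalization of $C$.

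We claim that $\delta=\delta'\circ\pi_*$ on cycles. Both sides vanish on curves in fibers. Suppose that $C'$ maps onto $C$ with degree $n$. Its normalization has two lifts to $\PP(\cE)$: the given one, and one that factors through a lift of the normalization of $C$. Comparing them gives $\delta(C')=n\delta'(C)$, as claimed.

It remains to see that $\delta'$ respects algebraic equivalence. This equivalence is generated by the cycles $v_*(h^*s-h^*s')$, where $v\colon W\to Z$ is a morphism from a smooth projective surface, $h$ is a surjection from $W$ to a smooth curve, and $s,s'$ are points of that curve \cite[10.3]{Ful}. Blowing up $W$ does not change the cycle, so we may assume that $v$ lifts to $\PP(\cE)$. The cycle is then the image of an algebraically trivial cycle on $\PP(\cE)$, and $\delta'$ vanishes on it.
\end{proof}

\section{The square of the dualizing sheaf}\label{App:Square}

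This appendix constructs the line bundle $N$ used in Theorem~\ref{Thm:Two}. Let $X$ be a smooth projective curve, and let $X_T\to Y$ be a family of crimpings. Then $Y\to T$ is proper and flat with Cohen--Macaulay fibers. Its relative dualizing sheaf $\omega_Y$ is flat over $T$ and commutes with base change \cite[Theorems~3.5.1 and~3.6.1]{Con}.

\begin{lm}\label{Lem:Sym}
If the corank is at most one, then $\omega_Y$ is invertible. If the corank is at most two, then $\Sym^2\omega_Y$ is flat over $T$ with torsion-free fibers.
\end{lm}

\begin{proof}
Let $R$ be the local ring of a closed fiber at a closed point, and let $\widetilde R$ be its normalization. Choose $x\in\fm_R$ generating $\fm_R\widetilde R$. The length of $R/xR$ equals that of $\widetilde R/x\widetilde R$. Since $R\subset k+x\widetilde R$, this length exceeds the corank by at most one. So $R/xR$ is either $k[u]/(u^n)$ or, in corank two, $k[u,v]/(u,v)^2$. In the first case $R$ is Gorenstein, and $\omega_Y$ is invertible near the point.

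In the second case, embed $Y$ near the point in a smooth $T$-scheme $P$ of relative dimension three. The minimal free resolution of $R$ has ranks $1,3,2$, and it lifts to a resolution of $\cO_Y$ by flatness. Hence $\omega_Y$ is locally the cokernel of a homomorphism $E\to E'$ of free $\cO_P$-modules of ranks $3$ and $2$. So $\Sym^2\omega_Y$ is the cokernel of the last map in the Koszul complex
\[
0\to\textstyle\bigwedge^2E\to E\otimes E'\to\Sym^2E' .
\]
Away from $Y$, the map $E\to E'$ is surjective with kernel of rank one, and the complex is split exact. On each fiber of $P\to T$, the curve has codimension two. The acyclicity lemma \cite[Lemme~1.8]{PS} then shows that the complex is a resolution on each fiber. Its cokernel is therefore flat over $T$. The fibers of the cokernel have projective dimension at most two on a smooth threefold, so they are torsion-free on the curve.
\end{proof}

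We may therefore form the line bundle $\lambda_2(Y)=\det R\Gamma(Y/T,\Sym^2\omega_Y)$ on $T$ when the corank is at most two. Its formation commutes with base change.

\begin{pr}\label{Prop:N}
Let $N=\lambda_2\otimes\lambda^3$ on $\Crimp^2(X)$. On $F_2$, and hence on $I_2$, we have
\[
N\equiv\sum_xK(x)+\sum_{\text{cross pairs}}\Delta(x,y).
\]
\end{pr}

\begin{proof}
Pull the flag $Y_0\to Y_1\to Y_2$ back along a test curve $B\to F_2$. Fix $i\in\{1,2\}$, and abbreviate $\omega'=\omega_{Y_{i-1}}$ and $\omega=\omega_{Y_i}$. We regard all sheaves as sheaves on $Y_i$, and write $(-)^\vee$ for the dual over $\cO_B$. By Lemma~\ref{Lem:Sym}, $\omega'$ is invertible on $Y_{i-1}$ and $\Sym^2\omega$ is torsion-free. So $\Sym^2\omega$ equals the product $\omega\cdot\omega$ inside the rational quadratic differentials.

Let $J$ be the ideal of $Z_i$. Dualizing the inclusions $J\subset\cO_{Y_i}\subset\cO_{Y_{i-1}}$ gives
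\[
\omega'\subset\omega\subset\omega''=\mathcal Hom(J,\omega'),\qquad
\omega''/\omega'=\cO_{Z_i}^\vee,\qquad \omega/\omega'=\cL_i^\vee .
\]
A nonzero functional on a two-dimensional algebra that kills $1$ generates the dual module. Hence $\cO_{Y_{i-1}}\cdot\omega=\omega''$, and so $\omega'\cdot\omega=\omega'\otimes\omega''$. The successive quotients of
\[
\omega'^{\,2}\subset\omega'\cdot\omega\subset\Sym^2\omega
\]
are therefore $\omega'\otimes\cO_{Z_i}^\vee$ and $\Sym^2(\omega/\omega')=\cL_i^{-2}$. Using the dual of \eqref{Eqn:Z} to compute the degree of the first quotient, we obtain
\[
\deg\lambda_2(Y_i)-\deg\lambda_2(Y_{i-1})=\deg a_i^*\omega_{Y_{i-1}}+\deg b_i^*\omega_{Y_{i-1}}-3\deg\cL_i .
\]
The family $Y_0$ is constant, so $\deg\lambda_2(Y_0)=0$. For $i=1$, the equality $\cO_{Y_0}\cdot\omega=\omega''$ says that the pullback of $\omega_{Y_1}$ to $X\times B$ is $\omega_X(a_1+b_1)$. Adding the formulas for $i=1$ and $i=2$ gives the result.
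\end{proof}

\end{document}
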